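\documentclass[12pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
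\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{The Rayleigh-Taylor problem for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an ideal incompressible fluid of variable density under gravity in a box of any dimension. For the Boussinesq system we prove that every bounded density and every square integrable velocity give rise to a global weak solution which satisfies the energy inequality and transports the density in the renormalized sense. If there are two phases, occupying arbitrary measurable sets and not stably stratified, then infinitely many such solutions mix from the first instant. The coarse-grained mixture can grow at least quadratically in time, and the flow can reach the stable equilibrium in finite time. For the full inhomogeneous Euler equations we obtain global admissible weak solutions for all data. They are renormalized after a possibly empty time interval on which the velocity is unique. The mixing statements hold for these equations for all unstable layered configurations at rest, at every Atwood number.
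\end{abstract}

\section{Introduction}

We investigate how a fluid of variable density moves under gravity when no regularity is imposed on its initial state. The motivating example is the instability of Rayleigh \cite{Rayleigh} and Taylor \cite{Taylor}, in which a heavy fluid lying above a light one develops a turbulent mixture of width proportional to $t^2$. We work in a box $\Omega=(0,L_1)\times\dots\times(0,L_n)$, $n\ge2$, with impermeable walls, and consider
\begin{align}\label{eq:main}
\begin{split}
\partial_t(\mu(\rho)v)+\divv(\mu(\rho)v\otimes v)+\nabla p&=-\rho g e_n,\\
\divv v&=0,\\
\partial_t\rho+\divv(\rho v)&=0.
\end{split}
\end{align}
The density $\rho$ takes values in $I=[\rho_-,\rho_+]$, where $0<\rho_-<\rho_+$, and $g>0$. The inertia $\mu$ is one of the two functions
\[
\mu(\rho)=\rho\quad\text{(inhomogeneous Euler)},\qquad \mu(\rho)=1\quad\text{(Boussinesq)}.
\]
The initial data are a measurable $\rho_0:\Omega\to I$ and $v_0\in L^2_\sigma$, the space of square integrable divergence-free fields with zero flux through the walls. We write
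\[
\cE(\rho,v)=\int_\Omega\frac12\mu(\rho)|v|^2+\rho gx_n\,dx,\qquad E_0=\cE(\rho_0,v_0).
\]
The \emph{stable stratification} $\rho^*$ is the rearrangement of $\rho_0$ which is a non-increasing function of $x_n$ alone.

Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKSz} applied the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} to this problem. They constructed admissible solutions with a quadratically growing mixing zone for large density ratios. Gebhard and Kolumb\'an then treated the Boussinesq system, including continuations to all times which end in a mixed or a demixed state \cite{GK1}, and later all density ratios together with the local energy inequality \cite{GK2}; see also \cite{KO}. In all of these examples the fluid starts at rest with a flat interface, so that the averaged flow solves a one-dimensional problem.

This leaves two basic questions. Does the Cauchy problem have an admissible solution for general data? And which configurations mix? We answer both for the Boussinesq system, the second for two phases, and we answer them in part for the full system. The notions of solution are given in Definitions \ref{def:weak} and \ref{def:adm}.

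\begin{theorem}\label{thm:RT}
Let $\rho_0:\Omega\to\{\rho_-,\rho_+\}$ be measurable with $\rho_0\ne\rho^*$. Assume one of the following:
\begin{itemize}
\item $\mu\equiv1$ and $v_0\in L^2_\sigma$ is arbitrary;
\item $\mu(\rho)=\rho$, $v_0=0$, and $\rho_0$ depends only on $x_n$.
\end{itemize}
Then \eqref{eq:main} has admissible weak solutions $(\rho,v)\in C([0,\infty);L^2)$ with $\rho\in\{\rho_-,\rho_+\}$ of each of the following kinds.
\begin{enumerate}[(i)]
\item Infinitely many solutions conserve the energy and are mixing at every $t>0$.
\item There are $c,t_1>0$ and solutions $(\rho_k,v_k)$, mixing at every $t>0$, such that for $t\in[0,t_1]$ their energy is $E_0-ct^4$ and $\rho_k(t)\rightharpoonup\bar\rho(t)$, where
\[
\int_\Omega(\rho_+-\bar\rho)(\bar\rho-\rho_-)\,dx\ge ct^2 .
\]
\item For some $T<\infty$, infinitely many solutions have non-increasing energy, are mixing for $0<t<T$, and equal $(\rho^*,0)$ for $t\ge T$.
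\end{enumerate}
\end{theorem}

The datum $(\rho^*,0)$ minimizes the energy, so it stays at rest. Thus a two-phase Boussinesq fluid released from rest has a unique admissible solution if and only if it is stably stratified. The powers of $t$ in (ii) cannot be improved in general, see Remark \ref{rem:sharp}.

Our second result concerns arbitrary densities.

\begin{theorem}\label{thm:global}
For either choice of $\mu$ and all data $(\rho_0,v_0)$ there are $T_*\in[0,\infty]$ and a global admissible weak solution $(\rho,v)$ of \eqref{eq:main} with the following properties.
\begin{enumerate}[(i)]
\item At $t=0$ and at every $t\ne T_*$ the velocity is continuous in $L^2$ and the energy equals $E_0$. For all $t$ and all convex $\beta\in C(I)$ one has $\int_\Omega\beta(\rho(t))\le\int_\Omega\beta(\rho_0)$.
\item On $(0,T_*)$ every admissible renormalized solution has velocity $v$.
\item The solution is renormalized on $(T_*,\infty)$. For every $t>T_*$ it is mixing and $\rho(t)$ is a rearrangement of $\rho_0$. If $T_*<\infty$, there are infinitely many such solutions.
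\item If $\mu\equiv1$, the solution is renormalized on all of $[0,\infty)$, and on $(0,T_*)$ it is the only admissible renormalized solution.
\end{enumerate}
\end{theorem}

Mixing solutions with curved interfaces were constructed for the Muskat problem by Castro, C\'ordoba and Faraco \cite{CCF}, and for vortex sheets by Mengual and Sz\'ekelyhidi \cite{MS}. These constructions follow the evolution of a regular curve. For the Boussinesq system Chiodaroli and Mich\'alek \cite{CM} obtained global weak solutions for general data with a $C^2$ density, but without the energy inequality.

The closest predecessor of Theorem \ref{thm:global} is the recent theorem of Demmel and Wiedemann \cite{DW}, which gives admissible solutions of the homogeneous Euler equations on the torus for all $L^2$ data and improves on \cite{W,SW}. We take two ideas from \cite{DW}. The first is to restart a subsolution when it has an energy deficit and to average the result with other subsolutions. The second is to mollify at a time-dependent scale.

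Variable density brings two further difficulties. A density with a continuum of values has to be transported, which makes the differential inclusion infinite-dimensional. We relax it by giving each value of the density its own volume fraction and velocity, as in Brenier's multiphase formulation \cite{Brenier}, and we prove a convex integration theorem for this relaxation. More seriously, different densities may mix in a weak limit without any loss of energy, and then the argument of \cite{DW} has no deficit to work with.

We therefore create a deficit. The heavy phase is made to slip through the light one along a fixed downward vector field. This produces mixture at a rate that does not depend on the unknown velocity, and the mixture releases more potential energy than the slip costs. The interface enters only through one integral of $\rho_0$ against a smooth function. The slip obeys a multidimensional version of the conservation laws in \cite{Otto,GKSz,GK1}.

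We also state what is not proved. Our solutions satisfy the global energy inequality, but we do not obtain the local one, nor an $L^\infty$ bound on $v$. The mixing is not confined to a neighbourhood of the interface. For $\mu(\rho)=\rho$ we do not know whether $T_*=0$ for every unstable two-phase datum, nor whether the solution is always renormalized before $T_*$; see Remark \ref{rem:open}.

Section \ref{sec:statement} defines subsolutions and states the two results on which the theorems above rest. Section \ref{sec:reform} collects the basic properties of the relaxed system, and Section \ref{sec:ingr} provides the tools for convex integration. In Section \ref{sec:proof} we carry out the Baire argument and deduce the main theorems. The subsolutions are constructed in Section \ref{sec:sub}.

\section{Statement of results}\label{sec:statement}

\begin{definition}[Weak solutions]\label{def:weak}
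A pair $\rho\in L^\infty(\Omega\times(0,\infty);I)$, $v\in L^\infty(0,\infty;L^2_\sigma)$ is a weak solution of \eqref{eq:main} if
\begin{gather*}
\int_0^\infty\!\!\int_\Omega\mu(\rho)(v\cdot\partial_t\xi+v\otimes v:\nabla\xi)-g\rho\xi_n\,dx\,dt+\int_\Omega\mu(\rho_0)v_0\cdot\xi(x,0)\,dx=0,\\
\int_0^\infty\!\!\int_\Omega\beta(\rho)(\partial_t\varphi+v\cdot\nabla\varphi)\,dx\,dt+\int_\Omega\beta(\rho_0)\varphi(x,0)\,dx=0
\end{gather*}
for $\beta(r)=r$ and all $\varphi,\xi\in C^1_c(\overline\Omega\times[0,\infty))$ with $\xi$ divergence-free and tangent to the walls. It is \emph{renormalized} if the second identity holds for all $\beta\in C(I)$. It is renormalized on $(T,\infty)$ if this is true for all $\varphi$ supported in $\{t>T\}$.
\end{definition}

For data with values in $\{\rho_-,\rho_+\}$, a solution is renormalized exactly when $\rho\in\{\rho_-,\rho_+\}$ a.e. This is the requirement imposed in \cite{GKSz}.

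\begin{definition}[Admissibility and mixing]\label{def:adm}
A weak solution is \emph{admissible} if $\cE(\rho(t),v(t))\le E_0$ for a.e.\ $t>0$. It is \emph{mixing} at time $t$ if $|\{x\in B:\rho(x,t)\in U\}|>0$ for every ball $B\subset\Omega$ and every open $U\subset\R$ with $|\{\rho_0\in U\}|>0$.
\end{definition}

We extend all objects by reflection in the walls to the torus $\T=\prod_i\R/2L_i\Z$. If $O$ is a coordinate reflection, the extensions of scalars, vectors and matrices satisfy $\varphi(Ox)=\varphi(x)$, $\xi(Ox)=O\xi(x)$ and $S(Ox)=OS(x)O$. We call such objects \emph{even}. An even vector field has mean zero, and $L^2_\sigma$ is identified with the even divergence-free fields. An integral over $x$ with no domain indicated means $2^{-n}\int_\T$, which for even functions is $\int_\Omega$. The potential $gx_n$ extends to $\Phi(x)=g\dist(x_n,2L_n\Z)$.

Let $\alpha$ be the distribution of $\rho_0$, so that $|\Omega|\int\beta\,d\alpha=\int\beta(\rho_0)\,dx$. The variable in $I$ is denoted by $r$, and $\av{\cdot}$ is integration in $r$ against a given probability measure $\theta$.

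\begin{definition}[States]
A state is a pair $(\theta,m)$, where $m\in L^2_\sigma$ and $\theta=(\theta_x)$ is an even measurable family of probability measures on $I$ with $\int\theta_x\,dx=|\Omega|\alpha$. Its energy is
\begin{equation}\label{eq:H}
H(\theta,m)=\max_{w\in L^2_\sigma}\int m\cdot w-\frac12\av\mu|w|^2+\av r\Phi\,dx .
\end{equation}
\end{definition}

The maximizer is the unique $w\in L^2_\sigma$ with $\mathbb P(\av\mu w)=m$, where $\mathbb P$ is the Leray projection. The data define the state $(\delta_{\rho_0},\mathbb P(\mu(\rho_0)v_0))$, which has maximizer $v_0$ and energy $E_0$.

\begin{definition}[Subsolutions]\label{def:sub}
A subsolution on an open time interval $J$ is an even triple $z=(\theta,j,S)$ with the following properties. The $\theta_{x,t}$ are probability measures on $I$ with $\int\theta_{x,t}\,dx=|\Omega|\alpha$. The flux has the form $j=u\theta$ with a measurable $u=u(x,t,r)\in\R^n$. The stress $S(t)$ is a measure on $\T$ with values in the symmetric matrices, weakly-$*$ measurable and essentially bounded in $t$. In the sense of distributions,
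\begin{equation}\label{eq:lin}
\partial_t\theta+\divv j=0,\qquad\partial_t\av{\mu u}+\divv S+\nabla p=-\av r\nabla\Phi
\end{equation}
for some $p$, and
\begin{equation}\label{eq:constr}
R:=S-\av{\mu u\otimes u}\,dx\ge0 .
\end{equation}
The energy of $z$ is $E_z(t)=\frac12\int\tr S+\int\av r\Phi\,dx$. We call $z$ \emph{exact} if $\theta=\delta_\rho$, $u=v$ and $R=0$ a.e.\ for some functions $\rho(x,t)$, $v(x,t)$.
\end{definition}

By \eqref{eq:lin} the map $t\mapsto z[t]:=(\theta_t,\mathbb P\av{\mu u}(t))$ has a weakly continuous representative on $\overline J$. We call $z[t]$ the state at time $t$ and write $w_t$ for its maximizer in \eqref{eq:H}.

The first of our two tools converts any energy deficit into solutions.

\begin{theorem}\label{thm:CI}
Let $J=(t_0,T)$ with $-\infty<t_0<T\le\infty$, and let $e:\overline J\to\R$ be bounded and continuous. Suppose that a subsolution $z^0$ on $J$ satisfies
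\begin{equation}\label{eq:strict}
\esssup_K\,(E_{z^0}-e)<0\quad\text{for every compact }K\subset J.
\end{equation}
Then there are infinitely many exact subsolutions $z$ with $z[t_0]=z^0[t_0]$ such that, for every $t\in J$, one has $\theta_t=\delta_{\rho(t)}$, the density $\rho(t)$ is mixing, and $H(z[t])=e(t)$.

Moreover, every subsolution with this initial state and with energy at most $e$ is a limit of a sequence of them, in the sense that the states converge weakly, locally uniformly in time.
\end{theorem}

The second produces a deficit.

\begin{theorem}\label{thm:ign}
Let $\mu\equiv1$, let $(\theta^0,m^0)$ be a state with energy $H_0$, let $s\in I$, and put $\chi_0=\theta^0((s,\rho_+])$. Assume one of the following:
\begin{enumerate}[(a)]
\item $\int\chi_0(1-\chi_0)\,dx>0$;
\item $\chi_0$ is the indicator function of a set which does not agree a.e.\ with a set of the form $\Omega\cap\{x_n<h\}$, and $\alpha((s,s+\eta])=0$ for some $\eta>0$.
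\end{enumerate}
Then there are $c,t_1>0$ and a subsolution $z$ on $(0,\infty)$ with this initial state and
\[
E_z(t)\le H_0-c\min\{t,t_1\}^4 .
\]
In case (b) the function $\chi=\theta((s,\rho_+])$ also satisfies $\int\chi(1-\chi)\,dx\ge ct^2$ for $t\le t_1$.

The same conclusions hold for $\mu(\rho)=\rho$ if $m^0=0$ and $\theta^0$ depends only on $x_n$.
\end{theorem}

Finally, a deficit allows us to steer the flow to the stable equilibrium. Let $E_*=\cE(\rho^*,0)$.

\begin{proposition}\label{prop:over}
Let $z$ be a subsolution on $(t_0,\infty)$ with $E_z(t)\le E_0-\delta(t)$, where $\delta$ is positive and non-decreasing. Then there are $T<\infty$, a continuous non-increasing function $e$ with $e(t_0)=E_0$ and $e(T)=E_*$, and a subsolution $z^0$ on $(t_0,T)$ which satisfies $z^0[t_0]=z[t_0]$ and \eqref{eq:strict}.
\end{proposition}

\begin{remark}
Let $e$ be bounded and continuous with $e(0)=E_0$ and $e(t)>E_0$ for $t>0$. Theorem \ref{thm:CI} and Lemma \ref{lem:exist} below give a renormalized solution with energy $e$, for all data and both systems. The remaining difficulty is to avoid even this arbitrarily small production of energy.
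\end{remark}

\section{Reformulation as a differential inclusion}\label{sec:reform}

Exact subsolutions starting from the data are the same as renormalized weak solutions. Indeed, smooth even fields are tangent to the walls, and non-even test functions can be symmetrized. Conversely, a test function from Definition \ref{def:weak} extends to a Lipschitz function on $\T$. Its mollifications can be used in \eqref{eq:lin}, and one passes to the limit because all fluxes are integrable.

Regard $\theta$ and $j$ as measures on $\T\times J\times I$. The conditions $j=u\theta$ and \eqref{eq:constr} are together equivalent to
\begin{equation}\label{eq:dual}
\int\varphi\,(a\otimes a):dS\,dt\ \ge\ \int\varphi\mu\,\big(2\psi\,a\cdot dj-\psi^2\,d\theta\big)
\end{equation}
for all $a\in\R^n$, all $0\le\varphi\in C_c(\T\times J)$ and all continuous $\psi(x,t,r)$. This follows by taking the supremum over $\psi$. These inequalities are linear in $z$, and so is $E_z$. Hence finite or countable convex combinations of subsolutions with uniformly bounded energy are subsolutions. Two subsolutions on adjacent intervals can be concatenated if their states agree at the common endpoint.

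\begin{lemma}\label{lem:comp}
Let $z_k$ be triples on $J=(t_0,T)$ with uniformly bounded energy which satisfy Definition \ref{def:sub} except for \eqref{eq:lin}. Suppose that the weak form of \eqref{eq:lin}, with a fixed initial state, holds up to errors that tend to zero for each test function which is a trigonometric polynomial in $x$. Then a subsequence converges weakly-$*$ to a subsolution $z$ with that initial state, and $E_{z_k}\overset*\rightharpoonup E_z$ in $L^\infty(J)$. If the $z_k$ are subsolutions, then $z_k[t]\rightharpoonup z[t]$ locally uniformly in $t\in\overline J$.
\end{lemma}
\begin{proof}
The energy bounds the mass of $S_k(t)\ge0$, and hence also $\int\av{|u_k|^2}\,dx$, uniformly in time. So weak-$*$ limits exist, and the linear conditions \eqref{eq:lin} and \eqref{eq:dual} pass to the limit. For subsolutions, the pairing of $z_k[t]$ with a fixed smooth test function is Lipschitz in $t$, uniformly in $k$. This gives the last claim.
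\end{proof}

\begin{lemma}\label{lem:energy}
Let $z$ be a subsolution on $J$.
\begin{enumerate}[(a)]
\item For a.e.\ $t$ and all $w\in L^2_\sigma$,
\[
E_z(t)-H(z[t])\le\frac12\int\tr R+\frac12\int\av{\mu|u-w|^2}\,dx,
\]
with equality for $w=w_t$.
\item $H$ is weakly lower semicontinuous. If $E_z\le e$ a.e.\ and $e$ is continuous, then $H(z[t])\le e(t)$ for all $t\in\overline J$.
\item The map $t\mapsto w_t$ is continuous in $L^2$ wherever $t\mapsto H(z[t])$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_t(w)$ be the integral in \eqref{eq:H} for the state $z[t]$. Expanding the square shows that the right-hand side in (a) equals $E_z(t)-L_t(w)$, which proves (a). For fixed $w$ the integral in \eqref{eq:H} is weakly continuous in the state, which gives (b). Finally,
\[
\frac12\int\av\mu_t|w_t-w_s|^2\,dx=H(z[t])-L_t(w_s),
\]
and $L_t(w_s)\to H(z[s])$ as $t\to s$. This gives (c).
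\end{proof}

Let $V_k$ be the space of even divergence-free trigonometric polynomials of degree at most $k$.

\begin{lemma}\label{lem:exist}
Every state $(\theta^0,m^0)$ is the initial state of a subsolution on $(0,\infty)$ with $E_z\le H(\theta^0,m^0)$.
\end{lemma}
\begin{proof}
We look for $w(t)\in V_k$ and a map $X(\cdot,t)$ with $\partial_tX=w(X,t)$, $X(x,0)=x$, and
\[
\int_\Omega\av\mu^0\,\big[(\partial_tw+w\cdot\nabla w)\cdot\xi\big](X)\,dx=-g\int_\Omega\av r^0\,\xi_n(X)\,dx\qquad(\xi\in V_k).
\]
Here $\av\cdot^0$ refers to $\theta^0$, and $w(0)$ maximizes the integral in \eqref{eq:H} over $V_k$. This is an ordinary differential equation in $C(\overline\Omega;\R^n)\times V_k$. Since $X$ preserves $\Omega$ and the Lebesgue measure, the matrix in front of $\partial_tw$ stays uniformly positive definite.

Put $\theta_{X(x,t),t}=\theta^0_x$ and $z_k=(\theta,w\theta,\av\mu w\otimes w)$. The choice $\xi=w$ shows that $E_{z_k}$ is constant, so the solution is global, and $E_{z_k}(0)\le H(\theta^0,m^0)$. The first equation in \eqref{eq:lin} holds exactly, and the second holds for test fields in $V_k$. Now apply Lemma \ref{lem:comp}.
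\end{proof}

To \emph{restart} a subsolution at time $\tau$ means to replace it on $(\tau,\infty)$ by the subsolution that Lemma \ref{lem:exist} provides for the state $z[\tau]$.

\section{The ingredients of the convex integration}\label{sec:ingr}

We first describe a smooth subsolution as a superposition of finitely many streams, each with constant velocity and almost constant density. Plane waves then rearrange the streams so that at most points only one of them is present. The last subsection shows that rough subsolutions can be smoothed.

\subsection{Localized plane waves}

Throughout this section $K$ and $K'$ are compact time intervals, with $K$ contained in the interior of $K'$.

\begin{lemma}\label{lem:waves}
Let $v_1,\dots,v_N\in\R^n$ and $D_i=\partial_t+v_i\cdot\nabla$. Let $\lambda_i\in C^\infty(\overline\Omega\times K')$ be positive with $\sum_i\lambda_i=1$. For every $\varepsilon>0$ there are $\psi_i\in C_c^\infty(\Omega\times\operatorname{int}K')$ with $\sum_i\psi_i=0$ such that the functions $\omega_i:=\lambda_i+\Delta\psi_i$ are positive and
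\[
|\nabla\psi_i|+|\nabla D_i\psi_i|\le\varepsilon,\qquad\sup_{t\in K}\int_\Omega\Big(1-\sum_i\omega_i^2\Big)dx\le\varepsilon .
\]
\end{lemma}
\begin{proof}
Fix $\eta>0$ and $\zeta\in C_c^\infty(\Omega\times\operatorname{int}K';[0,1])$ with $\int_\Omega(1-\zeta)\,dx\le\eta$ for $t\in K$. We start from $\psi_i=0$ and perform finitely many steps of the following kind.

Given $i\ne l$ and the current weights $\omega$, take a unit vector $\xi\perp v_i-v_l$ and a large $\Lambda$. Add
\[
\psi=-\Lambda^{-2}\zeta\omega_i\omega_l\cos\big(\Lambda\xi\cdot(x-v_it)\big)
\]
to $\psi_i$ and subtract it from $\psi_l$. The phase is annihilated by both $D_i$ and $D_l$. Hence $\nabla\psi$, $\nabla D_i\psi$ and $\nabla D_l\psi$ are $O(\Lambda^{-1})$. Moreover,
\[
\Delta\psi=\zeta\omega_i\omega_l\cos\big(\Lambda\xi\cdot(x-v_it)\big)+O(\Lambda^{-1}).
\]
Since $\omega_i\omega_l<\min\{\omega_i,\omega_l\}$ on the compact set $\overline\Omega\times K'$, the new weights are positive for large $\Lambda$.

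For $p\ne q$ put $\Pi_{pq}(t)=\int_\Omega\omega_p\omega_q\,dx$. The oscillation takes place in $x$, so the following holds uniformly in $t\in K$ as $\Lambda\to\infty$. If $\{p,q\}\ne\{i,l\}$, then $\Pi_{pq}$ changes by $o(1)$. The quantity $\Pi_{il}$ is replaced by
\[
\Pi_{il}-\frac12\int_\Omega\zeta^2\omega_i^2\omega_l^2\,dx+o(1)\le\Pi_{il}-\frac{(\Pi_{il}-\eta)_+^2}{2|\Omega|}+o(1).
\]
Thus a number of steps depending only on $\eta$ and $|\Omega|$ achieves $\Pi_{il}\le3\eta$ on $K$.

We treat all pairs in turn, choosing each frequency so large that the accumulated errors are below $\min\{\eta,\varepsilon\}$. In the end all $\Pi_{pq}\le4\eta$. Since $1-\sum_i\omega_i^2=\sum_{p\ne q}\omega_p\omega_q$, it suffices to take $4N^2\eta\le\varepsilon$.
\end{proof}

\subsection{The convex hull}

If $\theta=f\alpha$, we also write $j$ for the density of the flux with respect to $\alpha$. Let $\cS^{n\times n}$ be the space of symmetric matrices and
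\[
Y=L^\infty(\alpha)\times L^2(\alpha;\R^n)\times\cS^{n\times n}.
\]
Let $\cC\subset Y$ be the set of $(f,j,S)$ with $f\ge0$, $j=fu$ and $R=S-\int\mu\,u\otimes u\,f\,d\alpha\ge0$. It is a convex cone, because $(a\cdot j)^2/f$ is convex and $1$-homogeneous. The subset
\[
\cU=\{(f,j,S)\in\cC:\essinf f>0,\ R>0\}
\]
is an open cone in $Y$. A subsolution is called \emph{regular} if it is given by a continuous map $\T\times J\to\cU$.

A \emph{stream} is an element $P=(\nu,\nu v,\mu_Pv\otimes v)\in\cC$, where $v\in\R^n$, $\nu\in L^\infty(\alpha)$ is a probability density and $\mu_P=\int\mu\nu\,d\alpha$. Its mean density is $\rho_P=\int r\nu\,d\alpha$, and its \emph{width} is the diameter of the support of $\nu\alpha$.

\begin{lemma}\label{lem:hull}
Let $z$ be a regular subsolution on $J\supset K'$, and let $\eta,\eta'>0$. There are streams $P_1,\dots,P_N$ of width at most $\eta$ and positive $\lambda_i\in C^\infty(\overline\Omega\times K')$ with $\sum_i\lambda_i=1$ such that
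\[
\Big\|z-\sum_i\lambda_iP_i\Big\|_Y\le\eta'\quad\text{on }\overline\Omega\times K'.
\]
\end{lemma}
\begin{proof}
Consider a single value $(f,fu,S)\in\cU$ with $\int f\,d\alpha=1$. Approximate $u$ in $L^2(\alpha)$ by a function $\hat u$ which takes constant values $u_k$ on finitely many disjoint sets $I_k$. We may assume that these sets cover $I$ up to an $\alpha$-null set, have diameter at most $\eta$, and satisfy $\theta_k:=\int_{I_k}f\,d\alpha>0$.

Write $R=\sum_{l=1}^nR_l\,d_l\otimes d_l$ with orthonormal $d_l$. Take the streams with
\[
\nu=f\one_{I_k}/\theta_k,\qquad v=u_k\pm\big(nR_l/\av\mu\big)^{1/2}d_l,
\]
and give each the weight $\theta_k/(2n)$. Their convex combination is
\[
\Big(f,\ f\hat u,\ \int\mu\,\hat u\otimes\hat u\,f\,d\alpha+R\Big),
\]
which tends to $(f,fu,S)$ in $Y$ as $\hat u\to u$.

By continuity and compactness, finitely many such combinations, glued by a smooth partition of unity, approximate $z$ on $\overline\Omega\times K'$. Averaging the resulting weights slightly with the constant weights $1/N$ makes them positive.
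\end{proof}

\subsection{Perturbing regular subsolutions}

Let $J$ and $e$ be as in Theorem \ref{thm:CI}. For a subsolution with $E_z=e$ and $t\in J$ we define the defect
\[
\mathcal D(z,t)=e(t)-H(z[t])+\int\av{r^2}-\av r^2\,dx\ \ge0 .
\]

\begin{lemma}\label{lem:pert}
Let $z$ be regular with $E_z=e$, let $K\subset J$, and let $\varepsilon>0$. There are subsolutions $z_k\overset*\rightharpoonup z$ with $z_k[t_0]=z[t_0]$, $E_{z_k}=e$ and $\mathcal D(z_k,t)\le\varepsilon$ for all $t\in K$.
\end{lemma}
\begin{proof}
Fix $K'\subset J$ and $\eta\in(0,1)$. Choose $\eta'\le\eta$ so small that, for all $(x,t)\in\overline\Omega\times K'$, the closed ball of radius $2\eta'$ around $\eta z(x,t)$ lies in $\cU$. Take $P_i$ and $\lambda_i$ from Lemma \ref{lem:hull}, and denote the parameters of $P_i$ by $\nu_i,v_i,\mu_i,\rho_i$. Take $\psi_i$ from Lemma \ref{lem:waves} with tolerance $\varepsilon'$, which will be chosen last.

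Put $q_i=D_i\psi_i$ and $a\odot b=a\otimes b+b\otimes a$, and define
\begin{gather*}
c_i=\big(0,\ -\nu_i\nabla q_i,\ -\mu_iv_i\odot\nabla q_i-g\rho_ie_n\odot\nabla\psi_i\big),\\
z'=z+(1-\eta)\sum_i\big(\Delta\psi_i\,P_i+c_i\big).
\end{gather*}
The perturbation has compact support in $\Omega\times J$, and we extend it evenly.

\emph{The equations.} The triple $\Delta\psi_iP_i+c_i$ solves the first equation of \eqref{eq:lin}, because $D_i\Delta\psi_i=\Delta q_i$. For constant $a$ we have $\divv(a\odot\nabla q)=a\Delta q+\nabla(a\cdot\nabla q)$. Therefore the triple also solves the second equation, with pressure $\mu_iD_iq_i+g\rho_i\partial_n\psi_i$.

The normalization $\int f\,d\alpha=1$ is preserved since $\sum_i\psi_i=0$. The energy and the marginal $\int\theta\,dx$ are preserved since $\Delta\psi_i$, $x_n\Delta\psi_i$, $\nabla\psi_i$ and $\nabla q_i$ have integral zero over $\Omega$.

\emph{The constraint.} If $\varepsilon'$ is so small that $\|\sum_ic_i\|_Y\le\eta'$, then on $\overline\Omega\times K'$
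\[
z'=(1-\eta)\sum_i\omega_iP_i+z'',\qquad\|z''-\eta z\|_Y\le2\eta'.
\]
Hence $z''\in\cU$ and $z'\in\cC$, so $z'$ is a subsolution. As $\varepsilon'\to0$, the bounded functions $\Delta\psi_i=\divv\nabla\psi_i$ tend weakly to zero, and thus $z'\overset*\rightharpoonup z$.

\emph{The defect.} For $w\in\R^n$ and $s\in I$ consider the linear functional
\[
Q(f,j,S;w,s)=\tr S-2w\cdot\int\mu j\,d\alpha+\int\big(\mu|w|^2+(r-s)^2\big)f\,d\alpha .
\]
At a normalized point of $\cC$ it equals $\tr R+\av{\mu|u-w|^2}+\av{(r-s)^2}$. A variance is the least mean square deviation from a constant. Hence, with $C_0=\max\mu/\min\mu$,
\[
\tr R+\av{\mu|u-\av u|^2}+\av{r^2}-\av r^2\le C_0\,Q(\,\cdot\,;w,s)\quad\text{for all }w,s .
\]
The field $\av u$ is divergence-free by \eqref{eq:lin}, so it can be used in Lemma \ref{lem:energy}(a). Since $z'$ is continuous, that inequality holds at every time. Averaging over the choices $(w,s)=(v_l,\rho_l)$ with weights $\omega_l$, we obtain
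\[
\mathcal D(z',t)\le C_0\int_\Omega\sum_l\omega_l\,Q(z';v_l,\rho_l)\,dx\qquad(t\in K).
\]
We have $Q(P_l;v_l,\rho_l)\le\eta^2$, and $Q(P_i;v_l,\rho_l)\le C_1$ with $C_1$ independent of $\varepsilon'$. Also $Q(z'';v_l,\rho_l)\le C\eta(1+|v_l|^2)$, where $C$ depends only on $z$ and $K'$. Finally,
\[
\int_\Omega\sum_l\omega_l|v_l|^2\,dx=\int_\Omega\sum_l\lambda_l|v_l|^2\,dx\le C,
\]
because $\sum_l\lambda_l\mu_lv_l\otimes v_l$ is within $\eta'$ of $S$. Altogether
\[
\mathcal D(z',t)\le C_0\big(|\Omega|\eta^2+C_1\varepsilon'+C\eta\big).
\]
Choose $\eta$ small, and then let $\varepsilon'\to0$.
\end{proof}

\subsection{Regularization}

Fluid of one given density may be concentrated on a null set, so we avoid creating errors in the first equation of \eqref{eq:lin}. For this purpose we write the time-dependent mollification of \cite{DW} as an average over accelerated frames.

We use the following right inverse of the divergence. For an even vector field $h$ let $\mathcal Rh=\nabla\Delta^{-1}h+(\nabla\Delta^{-1}h)^T$. Then $\divv\mathcal Rh-h$ is a gradient, and $\mathcal R$ is bounded on $L^2$ and from $L^p$ to $C^0$ for $p>n$.

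\begin{lemma}\label{lem:reg}
Let $z$ be a subsolution on $J$. Let $\ell:J\to(0,\frac12)$ be smooth, with $|\ell'|,|\ell''|\le\frac12$ and $t\pm\ell(t)\in J$. Then there is a regular subsolution $z^\ell$ on $J$ with
\begin{equation}\label{eq:regenergy}
E_{z^\ell}(t)\le\esssup_{|s-t|\le\ell(t)}E_z(s)+C\big(\ell^{1/2}+|\ell'|+|\ell''|\big)(t),
\end{equation}
where $C$ is independent of $\ell$. It has the following further properties.
\begin{enumerate}[(a)]
\item Its component $f(\cdot,t)$ lies between two positive constants that depend only on $\ell(t)$.
\item If $\ell,\ell'\to0$ at a finite endpoint of $J$, then $z^\ell$ and $z$ have the same state there.
\item $z^\ell\overset*\rightharpoonup z$ as $\ell\to0$ in $C^2(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\mathsf m=\av{\mu u}$. For $y=(y_0,\bar y)\in(-1,1)\times\R^n$ put $\tau=t+\ell(t)y_0$ and $a=\ell(t)\bar y$. Define
\[
\theta^y=\theta,\qquad j^y=\tau'j+a'\theta,\qquad S^y=\tau'^2S+\tau'a'\odot\mathsf m+\av\mu\,a'\otimes a',
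\]
where $\theta,j,S,\mathsf m,\av\mu$ on the right are evaluated at $(x-a,\tau)$. The new velocity is $\tau'u+a'$ and the new $R$ is $\tau'^2R\ge0$. By the chain rule, $\partial_t\theta^y+\divv j^y=0$ and
\[
\partial_t\big(\tau'\mathsf m+a'\av\mu\big)+\divv S^y+\nabla p^y=\tau''\mathsf m+a''\av\mu-\tau'^2\av r\nabla\Phi,
\]
again with the fields on the right evaluated at $(x-a,\tau)$.

Average over $y$ against the product of a probability density in $C_c^\infty(-1,1)$ and the standard Gaussian on $\R^n$. The result $\tilde z=(\tilde\theta,\tilde j,\tilde S)$ is even and satisfies \eqref{eq:constr}. It is obtained from $z$ by integration against smooth kernels on $\T\times J$. For $\beta\in C(I)$ and a.e.\ time,
\[
\int\av{|\beta|}\,dx=|\Omega|\,\|\beta\|_{L^1(\alpha)},\qquad\int\av{|\beta||u|}\,dx\le C\|\beta\|_{L^2(\alpha)}.
\]
By duality, $\tilde z$ is therefore a continuous map into $Y$. The periodized Gaussian is bounded above and below, which gives (a).

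The triple $\tilde z$ solves \eqref{eq:lin} except for an additional even force $h$ in the second equation. This force is the average over $y$ of
\[
\big(\tau''\mathsf m+a''\av\mu-\tau'^2\av r\nabla\Phi\big)(x-a,\tau)+\av r(x-a,\tau)\,\nabla\Phi(x).
\]
Since $\mathsf m\in L^\infty_tL^2_x$ and $\|\nabla\Phi(\cdot-a)-\nabla\Phi\|_{L^2}\le C|a|^{1/2}$, we get
\[
\|h(t)\|_{L^2}\le C\big(\ell^{1/2}+|\ell'|+|\ell''|\big)(t).
\]
Moreover, $h$ is continuous in $t$ with values in $L^\infty$. Hence $\mathcal Rh$ is continuous, and
\[
z^\ell=\big(\tilde\theta,\ \tilde j,\ \tilde S-\mathcal Rh+(|\mathcal Rh|+\ell)\id\big)
\]
is a regular subsolution. Here we used that the divergence of a multiple of the identity is a gradient.

Passing from $z$ at time $\tau$ to $(\theta^y,j^y,S^y)$ changes the kinetic energy by at most $C|\ell'|(1+|y|^2)$ and the potential energy by at most $C\ell|y|$. This proves \eqref{eq:regenergy}. Properties (b) and (c) follow by moving the averages onto test functions and using the weak continuity of $z[t]$.
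\end{proof}

For every positive continuous function $\varepsilon$ on $J$ there is a smooth $\ell>0$ with $\ell+|\ell'|+|\ell''|\le\varepsilon$. Indeed, take $\ell=\sum_k\ell_k\zeta_k$ with a locally finite partition of unity $(\zeta_k)$ and small constants $\ell_k>0$. Consequently, if $z$ satisfies \eqref{eq:strict}, there are arbitrarily small $\ell$ for which $E_{z^\ell}<e$ on $J$ and $z^\ell[t_0]=z[t_0]$.

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The Baire category method}

\begin{proof}[Proof of Theorem \ref{thm:CI}]
Let $X$ be the set of subsolutions on $J$ with initial state $z^0[t_0]$ and with $E_z=e$ a.e. By Lemma \ref{lem:comp} it is compact and metrizable in the weak-$*$ topology, and $(z,t)\mapsto z[t]$ is weakly continuous. A subsolution with this initial state and $E_z\le e$ becomes an element of $X$, with unchanged states, when we add
\begin{equation}\label{eq:fill}
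\frac{2\,(e-E_z)}{n|\Omega|}\id
\end{equation}
to $S$. In particular $X\ne\emptyset$.

Regular subsolutions are dense in $X$. Indeed, for $z\in X$ and $\varepsilon\in(0,1)$ the subsolution $(1-\varepsilon)z+\varepsilon z^0$ satisfies \eqref{eq:strict}. Regularize it so that its energy stays below $e$, and add the corresponding term \eqref{eq:fill}. The result is a regular element of $X$. It tends to $z$ as first $\ell\to0$ and then $\varepsilon\to0$.

The defect $\mathcal D$ is upper semicontinuous on $X\times J$, because $H$ and $\int\av r^2\,dx$ are weakly lower semicontinuous and $\int\av{r^2}\,dx$ is constant. Let $K_k$ be increasing compact intervals which exhaust $J$. The sets
\[
\Big\{z\in X:\max_{t\in K_k}\mathcal D(z,t)<1/k\Big\}
\]
are open, and they are dense by Lemma \ref{lem:pert}.

To obtain mixing we argue as in \cite{CCF,GKSz}. Let $B\subset\Omega$ be a ball and let $0\le\beta\in C(I)$ satisfy $\int\beta\,d\alpha>0$. The set
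\[
\Big\{z\in X:\min_{t\in K_k}\int_B\av\beta\,dx>0\Big\}
\]
is open, and it is dense because it contains all regular elements. We use these sets for all balls with rational centre and radius, and for all such $\beta$ which are tent functions with rational parameters.

By Baire's theorem, the intersection $X_*$ of all these countably many sets is dense in $X$. Let $z\in X_*$. Then $\mathcal D(z,t)=0$ for every $t\in J$, so $\theta_t=\delta_{\rho(t)}$ and $H(z[t])=e(t)$. Lemma \ref{lem:energy}(a) gives $R=0$ and $u=w_t$ for a.e.\ $t$, so $z$ is exact. The second family of sets shows that $\rho(t)$ is mixing for every $t\in J$.

A regular element of $X$ is not exact, but it is a limit of elements of $X_*$. Hence $X_*$ is infinite. The approximation statement follows from the density of $X_*$ and Lemma \ref{lem:comp}.
\end{proof}

\subsection{Conclusion}

We now deduce the results of the introduction, using Theorem \ref{thm:ign} and Proposition \ref{prop:over}, which are proved in Section \ref{sec:sub}. Note first that
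\begin{equation}\label{eq:min}
H(\theta,m)\ge E_*,\quad\text{with equality only for }(\theta,m)=(\delta_{\rho^*},0).
\end{equation}
Indeed, $\av r=\rho_-+\int_I\theta((s,\rho_+])\,ds$. For each $s$, the function $\theta((s,\rho_+])$ has values in $[0,1]$ and a prescribed integral over $\Omega$. Among such functions, $\one_{\{\rho^*>s\}}$ is the unique minimizer of the integral against $x_n$. The kinetic part of $H$ is positive unless $m=0$.

\begin{proof}[Proof of Theorem \ref{thm:RT}]
Theorem \ref{thm:ign}(b) with $s=\rho_-$ gives a subsolution $z$ starting from the data. After renaming $c$, it satisfies
\[
E_z\le E_0-2c\min\{t,t_1\}^4,
\]
and $\bar\rho=\av r=\rho_-+(\rho_+-\rho_-)\chi$ obeys the lower bound in (ii). For (i) apply Theorem \ref{thm:CI} with $e\equiv E_0$. For (ii) apply it with $e=E_0-c\min\{t,t_1\}^4$ and take a sequence converging to $z$.

For (iii) apply Theorem \ref{thm:CI} with the $e$ and $z^0$ of Proposition \ref{prop:over}. By Lemma \ref{lem:energy}(b) and \eqref{eq:min}, the resulting solutions reach the state $(\delta_{\rho^*},0)$ at time $T$. We continue them by this equilibrium.

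In all three cases the energy of the state is continuous on $[0,\infty)$. Thus $v(t)=w_t$ is continuous in $L^2$ by Lemma \ref{lem:energy}(c). The density is weakly continuous and has constant $L^2$ norm, so it is strongly continuous as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\cS$ be the convex set of subsolutions on $(0,\infty)$ which start from the data and satisfy $E_z\le E_0$. It is not empty by Lemma \ref{lem:exist}. Define
\[
T_*=\inf\{t\ge0:H(z[t])<E_0\text{ for some }z\in\cS\}\in[0,\infty].
\]
For $z\in\cS$ and $t<T_*$ we have $H(z[t])=E_0$. By Lemma \ref{lem:energy}(a) it follows that
\begin{equation}\label{eq:before}
R=0\quad\text{and}\quad u=w_t\quad\text{for a.e. }t<T_*.
\end{equation}
Since $\mu$ is affine, $(\rho,v)=(\av r,w_t)$ solves \eqref{eq:main} on $(0,T_*)$ and has energy $E_0$.

If $T_*=\infty$, take any $z\in\cS$. Otherwise choose $t_k\to T_*$ and $z_k\in\cS$ with $\delta_k:=E_0-H(z_k[t_k])>0$, and restart $z_k$ at $t_k$. Then $z^0=\sum_{k\ge1}2^{-k}z_k$ belongs to $\cS$, and
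\[
E_{z^0}(t)\le E_0-\sum_{k:\,t_k<t}2^{-k}\delta_k .
\]
The sum is non-decreasing in $t$ and positive for $t>T_*$. So Theorem \ref{thm:CI} applies on $(T_*,\infty)$ with $e\equiv E_0$. Let $z$ equal $z^0$ before $T_*$, and let it equal any of the resulting exact subsolutions after $T_*$.

In both cases $(\rho,v)=(\av r,w_t)$ is a global admissible weak solution which satisfies (iii). Property (i) follows from Lemma \ref{lem:energy}(c) and from Jensen's inequality $\int\beta(\av r)\,dx\le\int\av\beta\,dx=\int\beta(\rho_0)\,dx$.

Let $(\rho',v')$ be an admissible renormalized solution and let $z'\in\cS$ be the associated subsolution. Apply \eqref{eq:before} to $\frac12(z+z')\in\cS$, and call its maximizer $\bar w$. The right-hand side in Lemma \ref{lem:energy}(a) is linear in the subsolution for fixed $w$. Hence
\[
\int\mu(\rho)|v-\bar w|^2+\mu(\rho')|v'-\bar w|^2\,dx=0\quad\text{for a.e. }t<T_*,
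\]
which proves (ii).

Finally let $\mu\equiv1$. We claim that for every element of $\cS$ and every $\tau<T_*$ the measures $\theta_{x,\tau}$ are Dirac masses for a.e.\ $x$. Otherwise assumption (a) of Theorem \ref{thm:ign} holds at time $\tau$ for some $s$. Continuing with the subsolution given by that theorem, we obtain an element of $\cS$ with $H<E_0$ at all times $t>\tau$. This contradicts $\tau<T_*$.

The claim and \eqref{eq:before} show that $z$ is exact on $(0,T_*)$, and therefore on $(0,\infty)$. Applied to $\frac12(z+z')$, the claim also gives $\rho'=\rho$ on $(0,T_*)$. This proves (iv).
\end{proof}

\begin{remark}
The last argument can also be run with assumption (b) of Theorem \ref{thm:ign}. It shows that if $\mu\equiv1$ and $\rho_0$ takes finitely many values, then $\rho(t)=\rho^*$ for all $t<T_*$. In other words, an interface never moves while the admissible solution is unique.
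\end{remark}

\section{Subsolutions}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:ign}]
Let $\mu\equiv1$ until Step 5. We use two parameters $\varepsilon\in(0,1)$ and $\kappa=1/k$. The constants $C$, $c_i$ and $t_1\le1$ depend on neither of them.

\medskip\noindent\textbf{Step 1: the direction of slip.}
We choose a field $Z=Z^0+\gamma e_n$ on $\Omega$ and extend it evenly. In case (a) let $Z^0=0$ and $\gamma=1$. In case (b) let $\gamma=L_n/(4|\Omega|)$ and take $Z^0\in C_c^\infty(\Omega;\R^n)$ with
\begin{equation}\label{eq:Z}
Z^0_n\ge0,\qquad-\int\chi_0\divv Z^0\,dx=1 .
\end{equation}
Such a field exists. Otherwise $\partial_i\chi_0=0$ for $i<n$ and $\partial_n\chi_0\le0$ in $\Omega$, which (b) excludes. In both cases $Z_n\ge\gamma$ on $\Omega$.

\medskip\noindent\textbf{Step 2: an approximate system.}
We look for $v(t)\in V_k$ and $\theta$ with
\begin{gather}
\frac d{dt}\int v\cdot\xi\,dx=\int v\otimes v:\nabla\xi-\rho\nabla\Phi\cdot\xi\,dx\qquad(\xi\in V_k),\label{eq:gal}\\
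\partial_t\theta+\divv(u\theta)=\kappa\Delta\theta,\qquad u=v-\sigma(t)\big(\one_{\{r>s\}}-\chi\big)Z,\label{eq:theta}
\end{gather}
where $\rho=\av r$, $\chi=\theta((s,\rho_+])$, and
\[
M(t)=\int\chi(1-\chi)\,dx,\qquad\sigma(t)=\frac{\varepsilon^2t^3}{M(t)+\varepsilon t^2+\kappa}.
\]
Initially $\theta=\theta^0$, and $v$ is the orthogonal projection of $m^0$ onto $V_k$. In particular $\chi$ has to solve
\begin{equation}\label{eq:chi}
\partial_t\chi+\divv\big(\chi v-\sigma\chi(1-\chi)Z\big)=\kappa\Delta\chi .
\end{equation}

Equations \eqref{eq:gal} and \eqref{eq:chi}, together with the equations for $\av{r\one_{\{r>s\}}}$ and $\av{r\one_{\{r\le s\}}}$, form a closed semilinear system. For the moment we replace $M$ by its positive part in $\sigma$. The operator $e^{\kappa t\Delta}\divv$ has norm $O((\kappa t)^{-1/2})$ on $L^\infty(\T)$. Hence the contraction principle gives a unique local bounded solution. It is even, and its scalar components lie in $L^2_tW^{1,2}_x$.

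Now consider the two linear equations
\[
\partial_t\varphi+\divv(u^\pm\varphi)=\kappa\Delta\varphi,\qquad u^+=v-\sigma(1-\chi)Z,\quad u^-=v+\sigma\chi Z .
\]
Their drifts are bounded, so they preserve positivity and the integral. By \eqref{eq:chi}, $\chi$ solves the first and $1-\chi$ solves the second. Thus $0\le\chi\le1$. Evolve the restriction of $\theta^0$ to $\{r>s\}$ by the first equation and its restriction to $\{r\le s\}$ by the second. The sum is a family of probability measures which solves \eqref{eq:theta} and satisfies $\int\theta\,dx=|\Omega|\alpha$. In particular $\rho\in I$.

Taking $\xi=v$ in \eqref{eq:gal} gives $\|v(t)\|_{L^2}\le C$ for $t\le1$. So the solution exists on $[0,1]$, and $0\le\sigma\le\varepsilon t$.

\medskip\noindent\textbf{Step 3: growth of the mixture.}
Put $\Gamma=\av{r(\one_{\{r>s\}}-\chi)}$. We claim that there are $c_1,t_1>0$ with
\begin{equation}\label{eq:claim}
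M(t)+\kappa\ge c_1\varepsilon t^2,\qquad\int\Gamma\,dx\ge c_1M(t)\qquad(0\le t\le t_1).
\end{equation}

Let $F(\chi)=\chi^2/2-\chi^3/3$, so that $F'=\chi(1-\chi)$. Test \eqref{eq:chi} with $1-2\chi$. The term containing $v$ vanishes, and we find
\[
M'=2\kappa\int_\Omega|\nabla\chi|^2\,dx+2\sigma\int_\Omega Z\cdot\nabla F(\chi)\,dx .
\]
On $[0,1]$ we have $0\le F\le\frac16$ and $|F(\chi)-\frac16\chi|\le\frac16\chi(1-\chi)$. The first bound gives $\int_\Omega\partial_nF(\chi)\,dx\ge-|\Omega|/(6L_n)$. Integrating the term with $Z^0$ by parts and using the second bound, we arrive at
\begin{equation}\label{eq:Mprime}
M'\ge\frac\sigma3\Big(-\int\chi\divv Z^0\,dx-\|\divv Z^0\|_{L^\infty}M-\frac{\gamma|\Omega|}{L_n}\Big).
\end{equation}
Furthermore, $\Gamma=(1-\chi)\av{(r-s)_+}+\chi\av{(s-r)_+}\ge0$. For every $\eta>0$ we have $\av{(r-s)_+}\ge\eta\big(\chi-\theta((s,s+\eta])\big)$, and therefore
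\begin{equation}\label{eq:Gamma}
\int\Gamma\,dx\ge\eta\big(M-|\Omega|\,\alpha((s,s+\eta])\big).
\end{equation}

In case (a), \eqref{eq:Mprime} gives $M'\ge-Ct$, so $M\ge M(0)/2>0$ on some interval $[0,t_1]$. Choose $\eta$ with $|\Omega|\,\alpha((s,s+\eta])\le M(0)/4$. Then \eqref{eq:claim} follows from \eqref{eq:Gamma}.

In case (b), the second inequality in \eqref{eq:claim} is immediate from \eqref{eq:Gamma}. By \eqref{eq:chi} and the $L^2$ bound on $v$, the time derivative of $\int\chi\divv Z^0\,dx$ is bounded by $C$. In view of \eqref{eq:Z} we can thus choose $t_1$ so that
\[
-\int\chi\divv Z^0\,dx\ge\frac34\quad\text{on }[0,t_1],\qquad\|\divv Z^0\|_{L^\infty}\,t_1^2\le\frac14 .
\]
Suppose that $M+\kappa\le\varepsilon t^2/48$ at some time $t\le t_1$. Then $\sigma\ge\varepsilon t/2$, and the bracket in \eqref{eq:Mprime} is at least $\frac14$. Hence $M'\ge\varepsilon t/24$ at a.e.\ such time. So the function $M+\kappa-\varepsilon t^2/48$ is positive at $t=0$ and has non-negative derivative a.e.\ where it is non-positive. It therefore stays non-negative, which proves \eqref{eq:claim}.

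\medskip\noindent\textbf{Step 4: the energy.}
We have $\av u=v$ and $\av{u\otimes u}=v\otimes v+\sigma^2\chi(1-\chi)Z\otimes Z$. Define
\[
z^\kappa=(\theta,u\theta,S),\qquad S=v\otimes v+\sigma^2\chi(1-\chi)|Z|^2\id .
\]
Then \eqref{eq:constr} holds. The second part of $S$ contributes only a gradient to the momentum equation. So, by \eqref{eq:gal} and \eqref{eq:theta}, the triples $z^\kappa$ solve \eqref{eq:lin} up to errors of the kind allowed in Lemma \ref{lem:comp}.

Test \eqref{eq:gal} with $v$ and \eqref{eq:theta} with $r\Phi$. Using $\av{ru}=\rho v-\sigma\Gamma Z$ we get
\[
\frac d{dt}\int\frac12|v|^2+\rho\Phi\,dx=-g\sigma\int_\Omega\Gamma Z_n\,dx-\kappa g\int_\Omega\partial_n\rho\,dx\le-g\gamma c_1\sigma M+C\kappa .
\]
The definition of $\sigma$ and \eqref{eq:claim} give
\[
\sigma M\ge\frac{c_1}{1+c_1}\varepsilon^2t^3-\kappa,\qquad\sigma^2M\le\sigma\varepsilon^2t^3\le\varepsilon^3t^4 .
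\]
Consequently, for some $c_2>0$,
\begin{equation}\label{eq:final}
E_{z^\kappa}(t)\le H_0-c_2\varepsilon^2t^4+C\varepsilon^3t^4+C\kappa\qquad(0\le t\le t_1).
\end{equation}
Fix $\varepsilon$ with $C\varepsilon\le c_2/2$ and let $\kappa\to0$. Lemma \ref{lem:comp} yields a subsolution on $(0,t_1)$ with $E_z\le H_0-\frac12c_2\varepsilon^2t^4$. By Lemma \ref{lem:energy}(b), restarting it at $t_1$ gives the asserted energy bound for all times.

In case (b) the function $\one_{\{r>s\}}$ agrees $\alpha$-a.e.\ with a continuous function, so $\chi$ converges weakly as $\kappa\to0$. Since $\chi(1-\chi)$ is concave, \eqref{eq:claim} gives $\int\chi(1-\chi)\,dx\ge c_1\varepsilon t^2$ in the limit for a.e.\ $t\le t_1$. By weak continuity in time and concavity, this holds for all $t\le t_1$.

\medskip\noindent\textbf{Step 5: layered states of the full system.}
Let $m^0=0$ and let $\theta^0$ depend only on $x_n$. In case (b) we can take $Z^0=\zeta(x_n)e_n$ with $0\le\zeta\in C_c^\infty(0,L_n)$, and Steps 2--4 are unchanged. By uniqueness, the solution in Step 2 then has $v=0$, and $\theta$ depends only on $x_n$.

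For $\mu(\rho)=\rho$ we keep $\theta$ and $u$ and set $S=\rho_+\sigma^2\chi(1-\chi)|Z|^2\id$. Then \eqref{eq:constr} holds. The fields $\av{ru}$, $\divv S$ and $\rho\nabla\Phi$ are even, parallel to $e_n$, and depend only on $x_n$. Hence they are gradients, and the second equation of \eqref{eq:lin} is satisfied. The potential energy is the same as before, so \eqref{eq:final} remains valid with another constant $C$. We conclude as in Step 4.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:over}]
Put $\delta_1=\delta(t_0+1)$. By \eqref{eq:min} we have $E_*\le E_0-\delta_1$. Apply Lemma \ref{lem:reg} to $z$ with a scale $\ell$ that is constant on $[t_0+2,\infty)$. This gives a regular subsolution $z^1$ with $z^1[t_0]=z[t_0]$ and
\[
E_{z^1}<E_0\ \text{ on }(t_0,\infty),\qquad E_{z^1}\le E_0-\delta_1/2\ \text{ on }[t_0+2,\infty).
\]
Next apply the lemma to the stationary subsolution $(\delta_{\rho^*},0,0)$ on $(-\infty,T)$. Use a scale that is a fixed function of $t-T$, is constant for $t\le T-1$, and tends to zero at $T$ together with its first two derivatives. This gives a regular subsolution $z^2$ with $E_{z^2}\le E_0-\delta_1/2$ and $E_{z^2}(t)\to E_*$ as $t\uparrow T$. On $[t_0+2,T-1]$ the densities $f^1$ and $f^2$ are bounded above and below independently of $T$.

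Let $\phi(t)$ increase smoothly from $0$ to $1$ within this interval, with $|\phi'|\le2/(T-t_0-3)$. Consider $(f,j,S)=(1-\phi)z^1+\phi z^2$. It solves \eqref{eq:lin} up to the errors $\phi'(f^2-f^1)$ and $h=\phi'\int\mu(j^2-j^1)\,d\alpha$. The first error has mean zero in $x$ for $\alpha$-a.e.\ $r$. We remove it by adding to $j$ the field
\[
\hat\jmath=-\phi'\nabla\Delta^{-1}(f^2-f^1),\qquad|\hat\jmath|\le C|\phi'| .
\]
This changes $\av{\mu u}$ only by a gradient. We remove the second error, and restore \eqref{eq:constr}, by replacing $S$ with
\[
S-\mathcal Rh+\Big(|\mathcal Rh|+C\int|j||\hat\jmath|+|\hat\jmath|^2\,d\alpha\Big)\id .
\]
The lower bound on $f$ is used here. These corrections increase the energy by at most $C|\phi'|$.

For large $T$ we thus obtain a subsolution $z^0$ on $(t_0,T)$ whose energy is continuous, is less than $E_0$, and tends to $E_*$ at $T$. The function $\bar e(t)=\sup_{t\le t'<T}E_{z^0}(t')$ has the same three properties and is non-increasing. Therefore
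\[
e(t)=E_0-\frac{t-t_0}{T-t_0}\big(E_0-\bar e(t)\big)
\]
is continuous and non-increasing, has the required values at $t_0$ and $T$, and exceeds $E_{z^0}$ on $(t_0,T)$.
\end{proof}

\begin{remark}\label{rem:sharp}
The powers of $t$ in Theorem \ref{thm:RT}(ii) are optimal for the flat interface at rest; a bound with sharp constant is given in \cite{KMW,GK2}. Let $\chi$ be the indicator function of the heavy phase of an admissible solution, with $\chi_0=\one_{\{x_n>h\}}$. The loss of potential energy is
\[
P=g(\rho_+-\rho_-)\int_\Omega|\chi-\chi_0|\,|x_n-h|\,dx\ge c\|\chi-\chi_0\|_{L^1}^2 .
\]
Admissibility gives $\|v\|_{L^2}^2\le CP$. Since $\int_\Omega\chi_0v_n\,dx=0$, it follows that
\[
P'=-g(\rho_+-\rho_-)\int_\Omega(\chi-\chi_0)v_n\,dx\le CP^{3/4}.
\]
Hence the loss of total energy is at most $P\le Ct^4$, and $\|\chi-\chi_0\|_{L^1}\le Ct^2$. The latter bound passes to weak limits $\bar\chi$ and controls $\int_\Omega\bar\chi(1-\bar\chi)\,dx$.
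\end{remark}

\begin{remark}\label{rem:open}
The growth of the mixture in Step 3 uses only the transport equation and the $L^2$ bound on $v$. The Boussinesq approximation enters in Step 4. For $\mu(\rho)=\rho$ the slip carries momentum, and the energy it releases is formally governed by the effective gravity $\partial_tv+v\cdot\nabla v+ge_n$ instead of $ge_n$. For layered states the two coincide. In general the effective gravity vanishes where the mixture is in free fall, and we are not able to exclude this for rough data.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brenier} Y. Brenier, Minimal geodesics on groups of volume-preserving maps and generalized solutions of the Euler equations, Comm. Pure Appl. Math. 52 (1999), 411--452.

\bibitem{CCF} \'A. Castro, D. C\'ordoba, D. Faraco, Mixing solutions for the Muskat problem, Invent. Math. 226 (2021), 251--348.

\bibitem{CM} E. Chiodaroli, M. Mich\'alek, Existence and non-uniqueness of global weak solutions to inviscid primitive and Boussinesq equations, Comm. Math. Phys. 353 (2017), 1201--1216.

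\bibitem{DS1} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{DS2} C. De Lellis, L. Sz\'ekelyhidi Jr., On admissibility criteria for weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 195 (2010), 225--260.

\bibitem{DW} J. Demmel, E. Wiedemann, Global existence of admissible weak solutions for the incompressible Euler equations, arXiv:2612.15427.

\bibitem{GK1} B. Gebhard, J. J. Kolumb\'an, Relaxation of the Boussinesq system and applications to the Rayleigh-Taylor instability, NoDEA Nonlinear Differential Equations Appl. 29 (2022), article 7.

\bibitem{GK2} B. Gebhard, J. J. Kolumb\'an, The Rayleigh-Taylor instability with local energy dissipation, arXiv:2505.03278.

\bibitem{GKSz} B. Gebhard, J. J. Kolumb\'an, L. Sz\'ekelyhidi Jr., A new approach to the Rayleigh-Taylor instability, Arch. Ration. Mech. Anal. 241 (2021), 1243--1280; arXiv:2002.08843.

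\bibitem{KMW} K. Kalinin, G. Menon, B. Wu, Scale invariant bounds for mixing in the Rayleigh-Taylor instability, arXiv:2303.01889.

\bibitem{KO} J. J. Kolumb\'an, M. Oroszki, A variational problem for the maximization of energy dissipation during turbulent fluid mixing in Boussinesq approximation, arXiv:2606.15347.

\bibitem{MS} F. Mengual, L. Sz\'ekelyhidi Jr., Dissipative Euler flows for vortex sheet initial data without distinguished sign, Comm. Pure Appl. Math. 76 (2023), 163--221.

\bibitem{Otto} F. Otto, Evolution of microstructure in unstable porous media flow: a relaxational approach, Comm. Pure Appl. Math. 52 (1999), 873--915.

\bibitem{Rayleigh} Lord Rayleigh, Investigation of the character of the equilibrium of an incompressible heavy fluid of variable density, Proc. London Math. Soc. 14 (1883), 170--177.

\bibitem{SW} L. Sz\'ekelyhidi Jr., E. Wiedemann, Young measures generated by ideal incompressible fluid flows, Arch. Ration. Mech. Anal. 206 (2012), 333--366.

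\bibitem{Taylor} G. I. Taylor, The instability of liquid surfaces when accelerated in a direction perpendicular to their planes. I, Proc. Roy. Soc. London Ser. A 201 (1950), 192--196.

\bibitem{W} E. Wiedemann, Existence of weak solutions for the incompressible Euler equations, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 28 (2011), 727--730.

\end{thebibliography}

\end{document}
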